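\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\Sil}{\mathcal{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\bl}{{\circ}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A generalisation and refinement of a partition identity of Siladi\'c in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Siladi\'c's partition identity was refined by Dousse, and extended by Konan to coloured partitions whose parts carry one or two primary colours. We extend it to parts carrying up to $d$ primary colours, for every $d$ and every minimal energy, with explicit difference conditions between consecutive parts. This solves a problem of Konan. The identity holds in a polynomial form, which also refines the known case $d=2$. The proof adds parts of a neutral colour and counts the resulting sequences in two ways.
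\end{abstract}

\section{Introduction}

A way of writing an integer $n$ as a sum of positive integers, taken from the largest to the smallest, is called a partition of $n$. The partitions of $3$, for instance, are $3$, $2+1$ and $1+1+1$. The identities studied here are modelled on those of Rogers and Ramanujan~\cite{RR}, whose combinatorial form is the following.

\begin{theorem}
Let $i\in\{1,2\}$. There are as many partitions of $n$ into parts which are at least $i$ and at mutual distance at least $2$ as there are partitions of $n$ into parts congruent to $\pm i$ modulo $5$.
\end{theorem}

After Lepowsky and Wilson~\cite{LW} derived this theorem from the representation theory of affine Lie algebras, that theory became a source of new identities of the same kind, such as Capparelli's~\cite{Cap}. The one that concerns us was found by Siladi\'c~\cite{Sil} in a level one module of type $A_2^{(2)}$. We quote it in the refined form due to Dousse~\cite{D1}, who introduced the parameter $k$. Let $\Sil$ be the set of partitions without the part $2$ in which any two consecutive parts $x\geq y$ either satisfy $x-y\geq 9$ or appear in the table
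\begin{equation}\label{siltable}
\begin{array}{c|c|c|c|c}
x-y&5&6&7&8\\ \hline
x \bmod 8&1,4&1,3,5,7&0,1,3,4,6,7&0,1,3,4,5,7
\end{array}
\end{equation}

\begin{theorem}[Siladi\'c, Dousse]\label{siladic}
Give degree $1$ to odd parts and degree $2$ to even parts. Then the partitions of $n$ in $\Sil$ with total degree $k$ are equinumerous with the partitions of $n$ into $k$ distinct odd parts.
\end{theorem}

Using the weighted words of Alladi and Gordon~\cite{AG}, Dousse~\cite{D2} later lifted Theorem~\ref{siladic} to an identity with two primary colours. Konan~\cite{K1,K2} then proved it bijectively for any number of colours, in the following setting. Let $\C$ be a set of \emph{primary colours}, also called \emph{letters}. Let $\ep:\C\times\C\to\{0,1\}$ be any function, called a \emph{minimal energy}, and fix $\rho\in\{0,1\}$. For a word $w=c_1\cdots c_N$ over $\C$, let $\Od(w)$ be the set of sequences of integers $\lambda=(\lambda_1,\dots,\lambda_N)$, where $\lambda_i$ has colour $c_i$, such that
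\[
\lambda_i-\lambda_{i+1}\geq \ep(c_i,c_{i+1})\quad(1\leq i<N),\qquad \lambda_N\geq\rho .
\]
We call them \emph{primary partitions}, and write $|\lambda|$ for the sum of the parts. Suitable choices of $\ep$ give coloured partitions into distinct parts, unrestricted coloured partitions and coloured overpartitions.

\begin{theorem}[Konan~\cite{K2}]\label{konan}
Consider the parts $k$ of colour $c$ and the parts $2k+\ep(c,c')$ of colour $cc'$, where $k\geq\rho$ and $c,c'\in\C$. Impose the following minimal differences between a part and the next one:
\[
\begin{array}{c|c}
\text{colours}&\text{minimal difference}\\ \hline
c,\ c'&1+\ep(c,c')\\
c,\ c'c''&\ep(c,c')+\ep(c',c'')\\
cc',\ c''&1+\ep(c,c')+\ep(c',c'')\\
cc',\ c''c'''&\ep(c,c')+2\ep(c',c'')+\ep(c'',c''')
\end{array}
\]
The number of such partitions of $n$ whose colours spell the word $w$ is the number of $\lambda\in\Od(w)$ with $|\lambda|=n$.
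\end{theorem}

This is a theorem of \emph{degree two}, since a colour involves at most two letters. At the end of~\cite{K3}, Konan raises the problem of generalising it to higher degree. We solve that problem in every degree. In Section~\ref{reformulation} we rewrite our partitions as sequences of primary parts and neutral parts. In Section~\ref{gf} we compute the generating functions that we need, and in Section~\ref{proof} we prove the main theorem. Special cases are worked out in Section~\ref{special}. In Section~\ref{limits} we show that two natural attempts at a stronger statement must fail.

Three ideas in the proof come from earlier work. Konan~\cite{K3} uses a neutral ``ground'' colour, and groups parts into blocks of fixed length, to treat flat partitions of arbitrary degree. Lemmas~\ref{merge} and~\ref{tight} follow Stanley's proof of the shuffle theorem for the major index~\cite{Stanley}. The removal of neutral parts in Section~\ref{proof} is in the spirit of the passage from Primc's identity to Capparelli's by Dousse and Konan~\cite{DK}.

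We now define the partitions of degree $d$, for a fixed $d\geq1$. Add to $\C$ a new symbol $\bl$, the \emph{blank}, and set
\[
\ep(c,\bl)=1,\qquad \ep(\bl,c)=\ep(\bl,\bl)=0\qquad(c\in\C).
\]
Our colours are the words $B=s_1\cdots s_d$ over $\C\cup\{\bl\}$ which contain at least one letter. The \emph{degree} of $B$ is its number of letters. Let $u(B)$ be the number of blanks after its last letter and $v(B)$ the number of blanks before its first letter. With the convention $s_{d+1}=\bl$, put
\[
\des(B)=\sum_{i=1}^{d}\ep(s_i,s_{i+1}),\qquad \maj(B)=\sum_{i=1}^{d}i\,\ep(s_i,s_{i+1}).
\]
The parts of colour $B$ are the integers
\begin{equation}\label{parts}
dk+\maj(B),\qquad\text{where } k\geq 0 \text{ if } u(B)\geq1, \text{ and } k\geq\rho-1 \text{ if } u(B)=0 .
\end{equation}
For $\rho=1$ the restriction is simply $k\geq0$. The part $dk+\maj(B)$ may be followed by the part $dk'+\maj(B')$ if and only if
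\begin{equation}\label{diff}
k-k'\ \geq\ \Delta(B,B'):=\des(B')-1+\left\lceil\frac{u(B)+v(B')+\ep(c,c')}{d}\right\rceil ,
\end{equation}
where $c$ is the last letter of $B$ and $c'$ is the first letter of $B'$. Let $\E_d$ be the set of finite sequences $\pi=(\pi_1,\dots,\pi_s)$ of such parts in which consecutive parts satisfy~\eqref{diff}. These sequences are non-increasing, as Lemma~\ref{equiv} will show. The \emph{word} of $\pi$ is obtained by concatenating its colours and erasing the blanks, and $\E_d(w)$ is the set of $\pi\in\E_d$ with word $w$.

Our refinement uses one more statistic. Among the partitions in $\E_d$ with the same sequence of colours as $\pi$, there is one, $\pi^*$, in which every part is as small as possible. Define $\lambda^*\in\Od(w)$ in the same way. The \emph{index} of $\pi=(\pi_1,\dots,\pi_s)$ and that of $\lambda=(\lambda_1,\dots,\lambda_N)$ are
\[
\ind(\pi)=s+\frac{\pi_1-\pi_1^*}{d},\qquad \ind(\lambda)=N+\lambda_1-\lambda_1^* ,
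\]
and the empty partition has index $0$. We write $(q;q)_n=\prod_{j=1}^n(1-q^j)$, and $\qbin{n}{k}_q$ for the Gaussian binomial coefficient, which is $0$ unless $0\leq k\leq n$.

\begin{theorem}\label{main}
Let $\ep$ be any minimal energy, let $\rho\in\{0,1\}$ and let $d\geq1$. For every word $w=c_1\cdots c_N$ and every $m\geq0$,
\begin{equation}\label{maineq}
\sum_{\substack{\pi\in\E_d(w)\\ \ind(\pi)\leq m}}q^{|\pi|}
=\sum_{\substack{\lambda\in\Od(w)\\ \ind(\lambda)\leq dm}}q^{|\lambda|}
=q^{\mu(w)}\qbin{dm}{N}_q ,
\end{equation}
where $\mu(w)=\rho N+\sum_{i=1}^{N-1}i\,\ep(c_i,c_{i+1})$. In particular, $\E_d(w)$ and $\Od(w)$ contain the same number of partitions of $n$, for every $n$.
\end{theorem}

For $d=2$, the last assertion is Theorem~\ref{konan}. For one letter of energy $1$, it is a specialisation of the coloured form, due to Corteel and Lovejoy~\cite{CL}, of Andrews' generalisations of Schur's theorem~\cite{A1,A2}. So these two lines of results belong to a single family. For distinct odd parts we obtain the following.

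\begin{corollary}\label{odd}
Let $\C=\{a,b\}$ and $\rho=1$, with $\ep(b,a)=0$ and $\ep(a,a)=\ep(a,b)=\ep(b,b)=1$. To a part $x$ whose colour contains $\alpha$ letters $a$ and $\beta$ letters $b$, assign the value $4x-3\alpha-\beta$. For every $d\geq1$, the partitions in $\E_d$ with total value $n$ and total degree $k$ are equinumerous with the partitions of $n$ into $k$ distinct odd parts.
\end{corollary}

Theorem~\ref{siladic} is the case $d=2$. To our knowledge the index is new even there, and it can be described without colours.

\begin{corollary}\label{refinement}
For $\pi\in\Sil$ with $s$ parts, let $\pi^*$ be the smallest partition in $\Sil$ with the same sequence of residues modulo $8$. For a partition $\lambda$ into distinct odd parts, let $\lambda^*$ be the smallest such partition with the same sequence of residues modulo $4$. For all $k,m,n\geq1$, the following two sets have the same cardinality:
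\begin{enumerate}
\item the partitions $\pi\in\Sil$ of $n$ with total degree $k$ such that $s+(\pi_1-\pi_1^*)/8=m$;
\item the partitions $\lambda$ of $n$ into $k$ distinct odd parts such that $k+(\lambda_1-\lambda_1^*)/4$ equals $2m-1$ or $2m$.
\end{enumerate}
\end{corollary}

Here is an identity of degree three for ordinary partitions.

\begin{corollary}\label{nine}
Give degree $1$, $2$, $3$ to the parts congruent to $1$, $2$, $0$ modulo $3$ respectively. The number of partitions of $n$ into $k$ parts congruent to $1$ modulo $3$ equals the number of partitions of $n$ with total degree $k$, with no part congruent to $0$ or $6$ modulo $9$, and in which consecutive parts $x\geq y$ satisfy
\[
\begin{array}{c|ccccccc}
x\bmod 9&1&2&3&4&5&7&8\\ \hline
x-y\ \geq&5&4&0&6&2&4&5
\end{array}
\]
\end{corollary}

For $n=9$, the partitions of the first kind are $7+1+1$, $4+4+1$, $4+1+1+1+1+1$ and the one with nine ones. Those of the second kind are $8+1$, $7+2$, $5+3+1$ and $3+3+3$. In both lists $k$ takes the values $3,3,6,9$.

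\section{Reformulating the problem}\label{reformulation}

Condition~\eqref{diff} is easier to handle once each part is split into $d$ almost equal pieces.

A \emph{string} of length $L$ is a sequence of integers $x_1,\dots,x_L$, called its entries, with colours $s_1,\dots,s_L\in\C\cup\{\bl\}$, such that
\begin{equation}\label{string}
x_i-x_{i+1}\geq\ep(s_i,s_{i+1})\quad(1\leq i<L),\qquad
x_L\geq\begin{cases}\rho&\text{if } s_L\in\C,\\ 0&\text{if } s_L=\bl.\end{cases}
\end{equation}
We call an entry a letter or a blank according to its colour. The \emph{size} of a string is the sum of its entries, and its \emph{word} is $s_1\cdots s_L$ with the blanks erased. Strings are non-increasing. Since $\ep(c,\bl)=1$,
\begin{equation}\label{strict}
\text{a letter is strictly larger than every blank that comes after it.}
\end{equation}
It follows that all blanks are at least $0$ and all letters are at least $\rho$.

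A string is \emph{tight} if $d$ divides $L$ and
\[
x_i-x_{i+1}=\ep(s_i,s_{i+1})\qquad\text{whenever } d\nmid i.
\]
We cut a tight string into \emph{blocks} of $d$ consecutive entries, and regard the colours in a block as a word of length $d$. A tight string is \emph{reduced} if it satisfies the two conditions below.
\begin{itemize}
\item[(R1)] Every block contains a letter.
\item[(R2)] Suppose that two consecutive blocks have colours $B$ and $B'$, with $c,c'$ as in~\eqref{diff}, and that $u(B)+v(B')+\ep(c,c')>d$. Then the last entry of the first block is strictly larger than the first entry of the second.
\end{itemize}

\begin{lemma}\label{equiv}
Replace each block of a reduced string by the sum of its entries, with the colour of the block. This is a bijection from the reduced strings of length $ds$ to the partitions in $\E_d$ with $s$ parts, and it preserves the size and the word. Moreover, in the definition of $\E_d$ it is enough to impose the bound in~\eqref{parts} on the last part.
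\end{lemma}

\begin{proof}
Consider a block of colour $B=s_1\cdots s_d$ in a tight string, and put $s_{d+1}=\bl$. By tightness there is a unique integer $k$ such that the entries of the block are
\[
k+\sum_{j=i}^{d}\ep(s_j,s_{j+1})\qquad(i=1,\dots,d).
\]
Their sum is $dk+\maj(B)$. The first entry is $k+\des(B)$. The last entry is $k+1$ if $u(B)=0$, and $k$ otherwise. So the bound on $k$ in~\eqref{parts} says that the last entry is at least $\rho$ if it is a letter, and at least $0$ if it is a blank. For the last block, this is the condition on $x_L$ in~\eqref{string}. For the other blocks it holds automatically in any string.

It remains to compare the conditions at the junction of two blocks with data $(k,B)$ and $(k',B')$. Write $u=u(B)$, $v=v(B')$ and $\ep=\ep(c,c')$. Let $g$ be the last entry of the first block minus the first entry of the second.

If $u=v=0$, then $g=k-k'-\des(B')+1$. Condition (R2) is void, and \eqref{string} requires $g\geq\ep$. This is~\eqref{diff}, because $\lceil\ep/d\rceil=\ep$.

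If $u=0$ and $v\geq1$, then again $g=k-k'-\des(B')+1$. As $1\leq v+\ep\leq d$, condition (R2) is void and the ceiling in~\eqref{diff} is $1$. The requirement in~\eqref{string} is $g\geq1$, which is~\eqref{diff}.

If $u\geq1$, then $g=k-k'-\des(B')$. We need $g\geq0$ when $u+v+\ep\leq d$, and $g\geq1$ otherwise. Since $1\leq u+v+\ep<2d$, this means $g\geq\lceil(u+v+\ep)/d\rceil-1$, which is~\eqref{diff} once more.
\end{proof}

For example, take $d=3$ and the energy of Corollary~\ref{odd}. The reduced string
\[
3_b\ 3_a\ 2_{\bl}\ \big|\ 2_a\ 1_{\bl}\ 1_b
\]
corresponds to the partition $8_{ba\bl}+4_{a\bl b}$, whose word is $baab$.

\section{Obtaining the generating functions}\label{gf}

From now on we fix a word $w$ of length $N$, and write $Q=q^d$ and $\mu=\mu(w)$. Let $E_s$ be the generating function, by size, of the partitions in $\E_d(w)$ with $s$ parts. Let $T_m$ be that of the tight strings of length $dm$ with word $w$. Our plan is to evaluate $T_m$ directly in this section, and to express it through the $E_s$ in the next.

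Recall that the non-increasing sequences of $t$ non-negative integers are generated by $1/(q;q)_t$. Those whose first term is at most $r$ are generated by $\qbin{t+r}{t}_q$; see~\cite[Chapter~3]{A3}.

\begin{lemma}\label{index}
The set $\Od(w)$ has generating function $q^{\mu}/(q;q)_N$. For all $m\geq0$,
\begin{align}
\sum_{\substack{\lambda\in\Od(w)\\ \ind(\lambda)\leq dm}}q^{|\lambda|}&=q^{\mu}\qbin{dm}{N}_q,\label{indO}\\
\sum_{\substack{\pi\in\E_d(w)\\ \ind(\pi)\leq m}}q^{|\pi|}&=\sum_{s=0}^{m}\frac{(Q;Q)_m}{(Q;Q)_{m-s}}\,E_s.\label{indE}
\end{align}
\end{lemma}

\begin{proof}
The partition $\lambda^*$ is the one for which all the inequalities defining $\Od(w)$ are equalities, so $|\lambda^*|=\mu$. The difference $\lambda-\lambda^*$ runs over all non-increasing sequences of $N$ non-negative integers. The condition $\ind(\lambda)\leq dm$ says that its first term is at most $dm-N$. This gives the first assertion and~\eqref{indO}.

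Now fix a sequence of $s$ colours with word $w$. By Lemma~\ref{equiv}, a partition $\pi$ with these colours is subject only to~\eqref{diff} and to the bound on its last part. So $\pi^*$ exists, and is obtained by taking equality in all these conditions. The sequence $(\pi-\pi^*)/d$ then runs over all non-increasing sequences of $s$ non-negative integers. Hence these colours contribute $q^{|\pi^*|}/(Q;Q)_s$ to $E_s$, and $q^{|\pi^*|}\qbin{m}{s}_Q$ to the left side of~\eqref{indE}. The second contribution is $0$ if $s>m$. Otherwise it is $(Q;Q)_m/(Q;Q)_{m-s}$ times the first. Summing over the sequences of colours gives~\eqref{indE}.
\end{proof}

\begin{lemma}\label{merge}
Let $L\geq N$. Separating the letters from the blanks is a bijection from the strings of length $L$ with word $w$ to the pairs $(\lambda,\nu)$, where $\lambda\in\Od(w)$ and $\nu$ is a non-increasing sequence of $L-N$ non-negative integers.
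\end{lemma}

\begin{proof}
Take two successive letters of a string. If they are adjacent, they satisfy the inequality defining $\Od(w)$ by~\eqref{string}. If a blank separates them, they differ by at least $1$ by~\eqref{strict}, and this is enough because $\ep\leq1$. All letters are at least $\rho$, so they form an element of $\Od(w)$.

Conversely, let $(\lambda,\nu)$ be given. Merge the two sequences in non-increasing order, keep the letters in their original order, and put each blank before the letters of the same value. The result satisfies~\eqref{string}. By~\eqref{strict}, no other arrangement does.
\end{proof}

\begin{lemma}\label{tight}
For all $m\geq0$,
\[
T_m=\frac{q^{\mu}}{(Q;Q)_m}\qbin{dm}{N}_q .
\]
\end{lemma}

\begin{proof}
Put $L=dm$. Both sides vanish if $L<N$, so assume $L\geq N$. Fix the colours $\sigma=s_1\cdots s_L$. For $1\leq i\leq L$, let $y_i$ be the amount by which the left side of the $i$th inequality in~\eqref{string} exceeds its right side. The strings with colours $\sigma$ correspond bijectively to the vectors $(y_1,\dots,y_L)$ of non-negative integers. Their size is $z(\sigma)+\sum_i iy_i$, where $z(\sigma)$ depends on $\sigma$ alone. The tight strings are those with $y_i=0$ whenever $d\nmid i$.

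Let $Z=\sum_\sigma q^{z(\sigma)}$, the sum being over all $\sigma$ with word $w$. Then the strings of length $L$ with word $w$ are generated by $Z/(q;q)_L$, and $T_m=Z/(Q;Q)_m$. By Lemmas~\ref{index} and~\ref{merge},
\[
\frac{Z}{(q;q)_L}=\frac{q^{\mu}}{(q;q)_N\,(q;q)_{L-N}} .
\]
Thus $Z=q^{\mu}\qbin{L}{N}_q$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We will show that every tight string arises in exactly one way from a reduced string by inserting blanks, $d$ equal ones at a time.

\subsection{A criterion for tightness}

By Lemma~\ref{merge}, a string with word $w$ is determined by $\lambda\in\Od(w)$ and by the numbers $a_0,a_1,a_2,\dots$, where $a_\ell$ counts the blanks of value $\ell$. These numbers are arbitrary non-negative integers, almost all zero. For $\ell\geq0$, let $i_\ell$ be the number of entries larger than $\ell$. The blanks of value $\ell$ occupy the positions $i_\ell+1,\dots,i_\ell+a_\ell$, and the letters of value $\ell$ come next.

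Say that $\ell$ is \emph{linked} if both $\ell+1$ and $\ell$ are parts of $\lambda$ and $\ep(c,c')=1$, where $c$ is the colour of the last part equal to $\ell+1$ and $c'$ is the colour of the first part equal to $\ell$. This property depends only on $\lambda$.

\begin{lemma}\label{criterion}
A string whose length is a multiple of $d$ is tight if and only if, for every $\ell\geq0$ with $d\nmid i_\ell$,
\begin{enumerate}
\item[(i)] $\ell+1$ is a part of $\lambda$, and
\item[(ii)] $\ell$ is linked or $a_\ell\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_i=x_{i+1}$, then~\eqref{string} forces $\ep(s_i,s_{i+1})=0$, so equality holds at $i$. If $x_i>x_{i+1}$, then $i=i_\ell$ for some $\ell\geq0$. Hence the string is tight if and only if equality holds at every position $i_\ell$ not divisible by $d$.

Let $i=i_\ell$ be such a position. Then $0<i<L$ and $x_i>\ell\geq x_{i+1}$. As $\ep\leq1$, equality at $i$ means that
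\[
x_i=\ell+1,\qquad x_{i+1}=\ell,\qquad \ep(s_i,s_{i+1})=1.
\]
The last condition forces $s_i$ to be a letter. Letters come last among the entries of a given value, so $x_i$ is a letter of value $\ell+1$ exactly when (i) holds. Assume that it does. If $a_\ell\geq1$, then $x_{i+1}$ is a blank of value $\ell$, and equality holds. If $a_\ell=0$, equality holds exactly when $\ell$ is linked.
\end{proof}

\subsection{Removing blanks}

For a tight string, put
\[
J=\{\ell\geq0:\ d\nmid i_\ell \text{ and $\ell$ is not linked}\}.
\]
Say that $\ell$ is \emph{overfull} if $a_\ell>d$, or if $a_\ell=d$ and $\ell\notin J$. Call a tight string \emph{minimal} if no $\ell$ is overfull.

\begin{lemma}\label{free}
Let $b_0,b_1,\dots$ be non-negative integers, almost all zero. Adding $db_\ell$ blanks of value $\ell$ to a minimal string, for every $\ell$, gives a tight string. Every tight string is obtained in this way from a unique minimal string and a unique sequence $(b_\ell)$.
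\end{lemma}

\begin{proof}
Start from a tight string and change the $a_\ell$ by multiples of $d$, keeping them non-negative and almost all zero. This changes neither $\lambda$ nor the residues modulo $d$ of the length and of the $i_\ell$. Therefore condition (i) of Lemma~\ref{criterion} and the set $J$ are unchanged. By that lemma, the new string is tight if and only if $a_\ell\geq1$ for all $\ell\in J$.

It is minimal if and only if, in addition, $a_\ell\in\{1,\dots,d\}$ for $\ell\in J$ and $a_\ell\in\{0,\dots,d-1\}$ for $\ell\notin J$. Each of these two sets is a complete system of residues modulo $d$, and consists of the smallest values that tightness allows. The lemma follows.
\end{proof}

\begin{lemma}\label{minimal}
A tight string is minimal if and only if it is reduced.
\end{lemma}

\begin{proof}
Suppose first that (R1) fails, so that some block consists of blanks. By tightness they have a common value $\ell$, and so $a_\ell\geq d$. If $a_\ell=d$, this block contains all the blanks of value $\ell$, whence $d\mid i_\ell$ and $\ell\notin J$. In either case $\ell$ is overfull, and the string is neither reduced nor minimal.

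Now suppose that (R1) holds. Say that two consecutive blocks, of colours $B$ and $B'$, \emph{touch at $\ell$} if the first ends and the second begins with a blank of value $\ell$. Write $u=u(B)$ and $v=v(B')$, and let $c,c'$ be as in~\eqref{diff}. By tightness, the end of the first block and the beginning of the second then read
\[
(\ell+1)_c\ \underbrace{\ell_{\bl}\cdots\ell_{\bl}}_{u}\ \Big|\ \underbrace{\ell_{\bl}\cdots\ell_{\bl}}_{v}\ \ell_{c'}\,,
\qquad 1\leq u,v\leq d-1 .
\]
Hence $a_\ell=u+v$ and $i_\ell\equiv-u\not\equiv0\pmod d$. The two letters shown are the last part of $\lambda$ equal to $\ell+1$ and the first part equal to $\ell$. So $\ell\in J$ if and only if $\ep(c,c')=0$. We conclude that, for blocks touching at $\ell$,
\begin{equation}\label{key}
\ell \text{ is overfull}\quad\Longleftrightarrow\quad u+v+\ep(c,c')>d .
\end{equation}

If some $\ell$ is overfull, then the blanks of value $\ell$ fill at least $d$ consecutive positions. By (R1) they do not fit inside one block, so two consecutive blocks touch at $\ell$. By~\eqref{key}, these blocks violate (R2).

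Conversely, suppose that two consecutive blocks violate (R2). Then $u+v+\ep(c,c')>d$, which forces $u\geq1$ and $v\geq1$ because $u,v\leq d-1$. The two entries at the junction are therefore blanks, and they have the same value $\ell$. So the blocks touch at $\ell$, and $\ell$ is overfull by~\eqref{key}.
\end{proof}

To illustrate, let $d=3$ and take the energy of Corollary~\ref{odd}. The tight string $2_a\,1_{\bl}\,1_{\bl}\,|\,1_{\bl}\,1_a\,0_{\bl}$ is not reduced, and deleting its three blanks of value $1$ leaves the tight string $2_a\,1_a\,0_{\bl}$. On the other hand $2_b\,1_{\bl}\,1_{\bl}\,|\,1_{\bl}\,1_a\,0_{\bl}$ is reduced, and $2_b\,1_a\,0_{\bl}$ is not tight.

\subsection{Final argument}

By Lemmas~\ref{free} and~\ref{minimal}, a tight string of length $dm$ with word $w$ amounts to two pieces of data. The first is a reduced string with word $w$, of length $ds$ for some $s\leq m$. The second is a sequence $(b_\ell)$ with $\sum_\ell b_\ell=m-s$, which adds $d\sum_\ell \ell b_\ell$ to the size. The reduced strings are generated by $E_s$, by Lemma~\ref{equiv}, and the sequences by $1/(Q;Q)_{m-s}$. Thus
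\[
T_m=\sum_{s=0}^{m}\frac{E_s}{(Q;Q)_{m-s}} .
\]
Multiply by $(Q;Q)_m$, and use~\eqref{indE} and Lemma~\ref{tight}. We get
\[
\sum_{\substack{\pi\in\E_d(w)\\ \ind(\pi)\leq m}}q^{|\pi|}=(Q;Q)_m\,T_m=q^{\mu}\qbin{dm}{N}_q .
\]
Together with~\eqref{indO}, this is~\eqref{maineq}. Letting $m\to\infty$ gives the last assertion of Theorem~\ref{main}.\qed

\section{Special cases}\label{special}

Since $k-k'$ is an integer, condition~\eqref{diff} can also be written
\begin{equation}\label{diff2}
d\,\bigl(k-k'-\des(B')+1\bigr)\geq u(B)+v(B')+\ep(c,c').
\end{equation}

A colour of degree $1$ whose letter is in position $p$ has $\des=1$, $\maj=p$, $u=d-p$ and $v=p-1$. So for each letter $c$, every integer $x\geq\rho$ occurs exactly once as a part of degree $1$. For two such parts $x,x'$, condition~\eqref{diff2} reads
\begin{equation}\label{degone}
x-x'\geq d-1+\ep(c,c').
\end{equation}
At the other extreme, a part of colour $c_1\cdots c_d$ is a sum of $d$ primary parts at minimal distances $\ep(c_i,c_{i+1})$. By Lemma~\ref{equiv}, two such parts may be consecutive exactly when their $2d$ summands form a primary partition. Both facts extend the rules of degree two.

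\subsection{First case: Konan's theorem}

Let $d=2$. The colours $c\bl$ and $\bl c$ give the odd and the even parts of colour $c$ in Theorem~\ref{konan}. The colour $c_1c_2$ gives the parts $2(k+1)+\ep(c_1,c_2)$ with $k+1\geq\rho$.

Put $\eta=0$ if $B$ has degree $1$, and $\eta=\ep(c_1,c_2)$ if $B=c_1c_2$. Define $\eta'$ from $B'$ in the same way. The first part is $x=2k+2-u(B)+\eta$.

If $B'$ has degree $1$, the second part is $x'=2k'+1+v(B')$, and \eqref{diff2} becomes
\[
x-x'\geq1+\eta+\ep(c,c').
\]
If $B'$ has degree $2$, then $x'=2k'+2+\eta'$ and $\des(B')=1+\eta'$, and \eqref{diff2} becomes
\[
x-x'\geq\eta+\ep(c,c')+\eta'.
\]
When both degrees are $2$ we have $x-x'\equiv\eta+\eta'\pmod2$, so the last inequality is equivalent to $x-x'\geq\eta+2\ep(c,c')+\eta'$. These are the four conditions of Theorem~\ref{konan}.

\subsection{Second case: distinct odd parts}

\begin{proof}[Proof of Corollaries~\ref{odd} and~\ref{refinement}]
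The substitution $x_a\mapsto4x-3$, $x_b\mapsto 4x-1$ identifies the primary partitions with the partitions into distinct odd parts. The word records the residues of the parts modulo $4$. On both sides of~\eqref{maineq}, the total value is four times the size minus a quantity depending only on $w$. Summing over the words of length $k$ gives Corollary~\ref{odd}.

Now let $d=2$. The parts of colour $B$ take the values $8k+f(B)$ with $k\geq0$, where $f(B)=4\maj(B)-3\alpha-\beta$. By~\eqref{diff}, the minimal difference of values is $8\Delta(B,B')+f(B)-f(B')$. With $B$ indexing the rows, these numbers are
\[
\begin{array}{cc|cccccccc}
B&f(B)&a\bl&b\bl&ba&\bl a&aa&\bl b&ab&bb\\ \hline
a\bl&1&8&6&5&12&11&10&9&7\\
b\bl&3&10&8&7&6&13&12&11&9\\
ba&4&11&9&8&7&14&5&12&10\\
\bl a&5&12&10&9&8&15&6&13&11\\
aa&6&13&11&10&9&16&7&14&12\\
\bl b&7&6&12&11&10&9&8&7&13\\
ab&8&7&13&12&11&10&9&8&14\\
bb&10&9&15&14&13&12&11&10&16
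\end{array}
\]
Each positive integer other than $2$ is the value of exactly one part. Its residue modulo $8$ determines the colour, which has degree $1$ for odd values and degree $2$ for even values. All the minimal differences lie between $5$ and $16$, and each is congruent modulo $8$ to $f(B)-f(B')$. So differences below $5$ are never allowed, and differences of at least $9$ always are. The entries $5,6,7,8$ occur precisely in the rows listed in~\eqref{siltable}.

Thus $\E_2$ is identified with $\Sil$, and the two indices become the quantities in Corollary~\ref{refinement}. Subtracting~\eqref{maineq} for $m-1$ from~\eqref{maineq} for $m$ completes the proof.
\end{proof}

\subsection{Third case: an identity modulo nine}

\begin{proof}[Proof of Corollary~\ref{nine}]
Take $d=3$, $\rho=1$ and a single letter $c$ with $\ep(c,c)=0$. Give a part $x$ of degree $r$ the value $3x-2r$. The primary partitions become the partitions into parts congruent to $1$ modulo $3$. The parts of colour $B$ take the values $9k+f(B)$ with $k\geq0$, where $f(B)=3\maj(B)-2r$. The minimal differences $9\Delta(B,B')+f(B)-f(B')$ are
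\[
\begin{array}{cc|ccccccc}
B&f(B)&c\bl\bl&cc\bl&ccc&\bl c\bl&\bl cc&\bl\bl c&c\bl c\\ \hline
c\bl\bl&1&9&8&7&6&5&12&11\\
cc\bl&2&10&9&8&7&6&4&12\\
ccc&3&2&1&0&8&7&5&4\\
\bl c\bl&4&12&11&10&9&8&6&14\\
\bl cc&5&4&3&2&10&9&7&6\\
\bl\bl c&7&6&5&4&12&11&9&8\\
c\bl c&8&7&6&5&13&12&10&9
\end{array}
\]
The entries of any one row differ by less than $9$, and the colours fix the difference of values modulo $9$. So each entry may be replaced by the minimum of its row. These minima are $5,4,0,6,2,4,5$, as required.
\end{proof}

\subsection{Fourth case: the theorem of Corteel and Lovejoy}

Take $\rho=1$ and a single letter $c$ with $\ep(c,c)=1$. A colour is now a non-empty set $S\subseteq\{1,\dots,d\}$, the set of positions of its letters. We have $\des=|S|$ and $\maj=\sum_{i\in S}i$. In terms of $K=k+|S|$, conditions~\eqref{parts} and~\eqref{diff} become
\[
K\geq|S|,\qquad K-K'\geq |S|+\begin{cases}1&\text{if }\max S<\min S',\\0&\text{otherwise.}\end{cases}
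\]
These are the conditions in~\cite[Theorem~1.2]{CL}, where the generating function is shown to be $\prod_{j\geq1}\prod_{i=1}^d(1+y_iq^j)$. Letting $m\to\infty$ in Theorem~\ref{main} recovers the specialisation $q\to q^d$, $y_i\to tq^{i-d}$ of that result.

\section{Limits of the theorem}\label{limits}

One might hope to strengthen Theorem~\ref{main} in two ways: by using only colours without blanks, and by allowing energies larger than $1$. A single letter $c$ is enough to see the obstacles. In this section $\ep(c,c)=e$ is any non-negative integer.

The most literal extension of Theorem~\ref{konan} would use the colours $c,c^2,\dots,c^d$. The parts of colour $c^r$ would be the sums of $r$ primary parts at minimal distance, that is, the integers $rk+e\binom r2$ with $k\geq\rho$. No such theorem exists beyond degree two.

\begin{proposition}\label{noflat}
Let $d\geq3$, and consider the parts just described. There are no integers $M_{r,r'}$ with the following property: for every word $w$, the sequences with word $w$ in which a part of colour $c^r$ exceeds a following part of colour $c^{r'}$ by at least $M_{r,r'}$ have the same generating function as $\Od(w)$.
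\end{proposition}

\begin{proof}
Suppose that such integers exist. For the word $cc$, the pairs of parts of colour $c$ must be generated by
\[
\frac{q^{2\rho+e}}{(q;q)_2}-\frac{q^{2\rho+e}}{1-q^2}=\frac{q^{2\rho+e+1}}{(q;q)_2}.
\]
The set of these pairs shrinks strictly as $M_{1,1}$ grows, so $M_{1,1}=e+1$.

For the word $ccc$, the sequences of three parts are then generated by $q^{3\rho+3e+3}/(q;q)_3$, and the single parts by $q^{3\rho+3e}/(1-q^3)$. So the sequences of two parts must be generated by
\[
q^{3\rho+3e}\left(\frac{1}{(1-q)(1-q^2)}-\frac1{1-q^3}\right),
\]
which has a pole at the primitive cube roots of unity.

Now fix the order of the two colours $c$ and $c^2$. Given the second part $y$, the possible first parts form an arithmetic progression of step $1$ or $2$. For large $y$, the first term of this progression minus $y$ depends only on the parity of $y$. Hence the generating function of the sequences of two parts is a polynomial divided by $(1-q^2)(1-q^4)$. This is a contradiction.
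\end{proof}

The next result measures how many additional parts are needed. We take $\rho=1$.

\begin{proposition}\label{optimal}
Let $e\geq1$ and $d\geq2$. Consider a set of parts, each with a positive size and a positive degree, and a relation $\gg$ on this set. Suppose that the chains $\pi_1\gg\dots\gg\pi_s$, counted by total degree and size, have generating function
\begin{equation}\label{target}
\sum_{N\geq0}\frac{t^Nq^{N+e\binom N2}}{(q;q)_N}.
\end{equation}
Suppose also that there are integers $M$ and $H$ with the following properties.
\begin{enumerate}
\item[(a)] Two parts of degree $1$ satisfy $\pi\gg\pi'$ if and only if $|\pi|-|\pi'|\geq M$.
\item[(b)] There are parts $h_0,h_1,\dots$ of degree $d$ with $h_{j+1}\gg h_j$ and $|h_{j+1}|-|h_j|=d^2e$.
\item[(c)] If $\pi$ has degree $1$ and $|h_j|-|\pi|\geq H$, then $h_j\gg\pi$.
\end{enumerate}
Then $M\geq de$, and there are at least $(d-1)ex/2-O(1)$ parts of degree $2$ and size at most $x$.
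\end{proposition}

Hypothesis (b) is the natural one for degree $d$. Indeed, if a primary partition with all its gaps equal to $e$ is cut into groups of $d$ parts, consecutive groups have sums differing by $d^2e$.

\begin{proof}
The coefficient of $t$ in~\eqref{target} shows that there is exactly one part of degree $1$ of each positive size. There is no chain of degree $2$ and size $2$, so $M\geq1$.

Take the $i$ parts of degree $1$ with sizes $1+M(i-1),\dots,1+M,1$. By (b) and (c), we can put in front of them $j$ successive terms of the sequence $h_0,h_1,\dots$, the smallest of which has size $Mi+O(1)$. This chain has degree $i+dj$ and size
\[
\tfrac12Mi^2+Mij+\tfrac12d^2ej^2+O(i+j).
\]
By~\eqref{target}, its size is at least $e\binom{i+dj}{2}$. Take $j=ri$ for a fixed positive integer $r$, divide by $i^2$ and let $i\to\infty$. We obtain $M/2+Mr\geq e/2+der$. As $r$ is arbitrary, $M\geq de$.

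By (a) and the coefficient of $t^2$ in~\eqref{target}, the parts of degree $2$ are generated by
\[
\frac{q^{2+e}-q^{2+M}}{(q;q)_2}=\frac{q^{2+e}(1+q+\dots+q^{M-e-1})}{1-q^2}.
\]
So there are $(M-e)x/2+O(1)$ of them of size at most $x$, and $M-e\geq(d-1)e$.
\end{proof}

For $e=1$, the set $\E_d$ satisfies these hypotheses, with $M=d$ by~\eqref{degone}. It has $\binom d2$ colours of degree $2$, each filling one progression of step $d$. So it has $(d-1)x/2+O(1)$ parts of degree $2$ and size at most $x$, and attains both bounds of Proposition~\ref{optimal}. For $e\geq2$, the same proposition shows that $\binom d2$ progressions of step $d$ are too few. Thus, under (a)--(c), no change in the difference conditions can extend Theorem~\ref{main} to such energies with the same colours.

\section{Conclusion}

Theorem~\ref{main} extends the identities of Siladi\'c, Dousse and Konan to every degree and refines them by the index. Several questions remain.

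Each step of our proof is a bijection, but we cancel common factors at the end. We do not have a direct bijection between $\Od(w)$ and $\E_d(w)$, as Konan does for $d=2$. It would be good to find one which also respects the index.

Proposition~\ref{optimal} does not rule out a theorem for larger energies with a larger set of colours. We have not proved such a theorem. The energy $e=2$, whose primary partitions are those of the first Rogers--Ramanujan identity, would be the first case to try.

Lastly, the case $d=2$ of Corollary~\ref{odd} describes a basis of a module of type $A_2^{(2)}$. We do not know whether the cases $d\geq3$, or the index, have a meaning in representation theory.

\end{document}
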